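\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Kmin}{K_{\min}}
\newcommand{\Kmax}{K_{\max}}

\begin{document}
\parskip=6pt

\title{Impulse Control with General Ordering Costs and L\'evy Demand:\\ The Worst Case of $(s,S)$ Policies}
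\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a backlogged inventory system with L\'evy demand, convex holding/backorder cost, and a cost $c(q)$ for each order of size $q$. For Brownian demand, an $(s,S)$ policy is known to minimize the long-run average cost for a very wide class of functions $c$. This fails when demand has jumps, and we determine how much is then lost. For every concave $c$, the worst ratio between the cost of the best $(s,S)$ policy and the optimal cost, over all demand processes and holding costs, is exactly
\[
\sup_{q>0}\frac{2c(q)}{c(0+)+c(2q)}.
\]
This number is at most $2$, and it equals $1$ only in Scarf's affine case. For every nondecreasing subadditive $c$, including step setup costs with any number of steps, the ratio is at most $3$. The same results hold under periodic review with i.i.d.\ demand. Under the discounted criterion with a bounded setup cost, one $(s,S)$ policy achieves the factors $2$ and $3$ from all initial levels, up to an additive term that depends only on the range of the setup cost. The upper bounds come from one comparison theorem: for concave $c$, the best $(s,S)$ policy does at least as well as any policy that is charged $2c(q/2)-c(0+)$ per order.
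\end{abstract}

\section{Introduction}

We consider a single-item inventory system with backlogging in which the cumulative demand $D$ is a L\'evy process. It may have a Brownian part and jumps of either sign. A policy $\phi=\{(\tau_j,\xi_j):j\geqslant1\}$ orders $\xi_j$ units at time $\tau_j$, so the inventory level started from $x$ is
\begin{equation}\label{eq:Z}
Z(t)=x-D(t)+\sum_{j:\,\tau_j\leqslant t}\xi_j .
\end{equation}
Holding and backorder costs accrue at the rate $g(Z(t))$, where $g$ is convex. An order of size $q$ costs $c(q)$, where $c$ is nondecreasing and subadditive. This covers incremental quantity discounts, a choice among several suppliers, charges per truck, and setup costs that rise in steps. The discounted cost at rate $\beta>0$ and the long-run average cost are
\begin{align}
\DC_\beta(x,\phi;c)&=\E\Big[\int_0^\infty e^{-\beta t}g(Z(t))\dd t+\sum_{j}e^{-\beta\tau_j}c(\xi_j)\Big],\label{eq:DC}\\
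\AC(x,\phi;c)&=\limsup_{T\to\infty}\frac1T\,\E\Big[\int_0^T g(Z(t))\dd t+\sum_{j:\,\tau_j\leqslant T}c(\xi_j)\Big].\label{eq:AC}
\end{align}

When $c(q)=K+kq$, the optimality of $(s,S)$ policies is classical. See \citet{Scarf} and \citet{Zheng} for periodic review, \citet{BLS} and \citet{Yamazaki} for demand with positive jumps, and \citet{CS} for two-sided L\'evy processes under the average criterion. \citet{PS} survey the subject.

Much more general ordering costs can be handled when demand cannot jump over the reorder point. Under the average criterion, an $(s,S)$ policy is optimal for Brownian demand \citep{YCW,HYZ}, for diffusions \citep{HSZ}, and for unit demands arriving as a renewal process \citep{PJN}. \citet{XYZ} showed that the discounted problem behaves differently. With Brownian demand and a two-step setup cost, the $(s,S)$ policy that is optimal from high initial levels can be beaten from low ones. They named demand with jumps as a next step and pointed out the obstacle: a jump can carry the inventory to such a low level before any order, and not only before the first.

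The same obstacle has long been present under periodic review. For concave $c$, \citet{Porteus} proved that a generalized $(s,S)$ policy is optimal when demand has a one-sided P\'olya density. For general demand, \citet{BCY} obtained this form outside a bounded region. For subadditive and step costs, \citet{Lippman}, \citet{CZ}, and \citet{CCY} describe the optimal policy in part. The constant-factor guarantees of \citet{LPRS} and \citet{SZCL} allow nonstationary demand but assume a constant setup cost. For nonlinear ordering costs, \citet{LSY} give bounds based on approximate convexity, and \citet{JSPAM} give bounds, in a multi-location model, for costs lying between two affine functions. These last two works are the closest to ours, and their bounds grow with the nonlinearity of the cost.

\emph{This leaves a basic question: when demand has jumps and the ordering cost is not affine, how far from optimal can the best $(s,S)$ policy be?}

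We answer it exactly for every concave ordering cost (Theorem~\ref{thm:concave}). The answer is an explicit functional of $c$ that never exceeds $2$. For all nondecreasing subadditive costs we prove a guarantee of $3$ (Theorem~\ref{thm:general}); the best universal constant for this class lies between $2$ and $3$, and we do not determine it. To our knowledge these are the first guarantees for $(s,S)$ policies under such costs that depend neither on the demand distribution nor on the cost data. Theorem~\ref{thm:disc} is a discounted version that holds from every initial level.

We do not try to describe the optimal policy. We build an explicit lower bound on its cost and compare that bound with the classical $(s,S)$ policy for a suitably chosen constant setup cost. Three ingredients come from earlier work. They are the description of that policy by a level set of the holding cost \citep{Zheng,CS}, the smoothing of the holding cost by a Wiener--Hopf factor \citep{CS}, and verification by excessive functions \citep{Christensen}.

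The new step is the construction of the bound. We cut the concave cost into pieces of the form $\min(q,\theta)$ and assign to each piece a horizontal layer of the backorder cost, with higher layers going to larger $\theta$. Each layer is then moved to the left by a random distance of at most $\theta$. The move limits the slope that the layer contributes to the bound, at the price of increasing its total drop by at most $\theta$. In this way $\min(q,\theta)$ is replaced by $\min(q,2\theta)$, which is the cost of two orders of size $q/2$. Convexity of $g$ ensures that the result is still a lower bound when demand can decrease.

Section~\ref{sec:model} gives the model and the facts we need about L\'evy processes, and Section~\ref{sec:main} states the results. Section~\ref{sec:LBT} contains a lower bound theorem, which Section~\ref{sec:proof} uses to prove the guarantees. Section~\ref{sec:worst} gives the worst-case instances and Section~\ref{sec:conclusion} concludes. Two auxiliary proofs are in the Appendix.

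\section{Model formulation and preliminaries}\label{sec:model}

\subsection{Model formulation}

The process $D$ is a L\'evy process with $D(0)=0$ with respect to a filtration $\{\mathcal F_t\}$ that satisfies the usual conditions. A policy is \emph{admissible} if $0\leqslant\tau_1\leqslant\tau_2\leqslant\cdots$ are stopping times with values in $[0,\infty]$, $\tau_j\to\infty$ a.s., and each $\xi_j>0$ is $\mathcal F_{\tau_j}$-measurable.

\begin{assumption}\label{ass}
For some integer $n\geqslant1$:
\begin{itemize}
\item[(A1)] $g:\R\to[0,\infty)$ is convex, and $g(x)\to\infty$ and $g(x)=O(|x|^n)$ as $|x|\to\infty$;
\item[(A2)] $\E|D(1)|^{n+1}<\infty$ and $\mu:=\E D(1)>0$.
\end{itemize}
\end{assumption}

Let $\cC$ be the class of nondecreasing subadditive functions $c:(0,\infty)\to(0,\infty)$ with $c(0+)>0$. Every nondecreasing concave function with $c(0+)>0$ belongs to $\cC$.

\begin{remark}
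Subadditivity is no restriction when an order may be split. One replaces $c(q)$ by the infimum of $\sum_i c(q_i)$ over all splittings $q=\sum_i q_i$. Monotonicity cannot be dropped; see Remark~\ref{rem:monotone}.
\end{remark}

For $s<S$, the $(s,S)$ policy orders up to $S$ at the time $\inf\{t\geqslant0:Z(t)<s\}$, and then repeats this rule. For $z\geqslant0$ put $T_z=\inf\{t\geqslant0:D(t)>z\}$. Since $\mu>0$, we have $\E T_z<\infty$. By the renewal reward theorem, from every initial level,
\begin{equation}\label{eq:renewal}
\AC(x,(s,S);c)=\frac{\E\big[\int_0^{T}g(S-D(t))\dd t+c(D(T))\big]}{\E T},\qquad T=T_{S-s}.
\end{equation}
The numerator is finite by \eqref{eq:finite} below and Wald's identity. We write
\[
V_\beta(x;c)=\inf_\phi\DC_\beta(x,\phi;c),\qquad
\AC^*(c)=\inf_{x,\phi}\AC(x,\phi;c),\qquad
\AC_{sS}(c)=\inf_{s<S}\AC(x,(s,S);c).
\]
The \emph{worst-case ratio} $\rho(c)$ is the smallest $\rho\in[1,\infty]$ such that
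\[
\AC_{sS}(c)\leqslant\rho\,\AC^*(c)\quad\text{for all $g$ and $D$ satisfying Assumption~\ref{ass}.}
\]

Proportional costs can be moved into the holding cost. If $\E\int_0^\infty e^{-\beta t}|Z(t)|\dd t<\infty$, then \eqref{eq:Z} and Fubini's theorem give
\begin{equation}\label{eq:volume}
\E\sum_j e^{-\beta\tau_j}\xi_j=\frac\mu\beta-x+\beta\,\E\int_0^\infty e^{-\beta t}Z(t)\dd t .
\end{equation}
By (A1) there are constants $\eta>0$ and $B_0$ with $g(y)\geqslant\eta|y|-B_0$. Hence \eqref{eq:volume} applies to every policy with finite discounted cost.

\subsection{Preliminaries}

Fix $\beta>0$. Let $\mathbf e$ be an independent exponential time with rate $\beta$, and put
\[
M=\sup_{t\leqslant\mathbf e}D(t),\qquad \zeta=M-D(\mathbf e).
\]
We use the following two facts from the Wiener--Hopf factorization. See \citet[Chapter VI]{Bertoin} and \citet[Chapter 6]{Kyprianou}. For compound Poisson processes they are the corresponding facts about random walks \citep[Chapters XII and XVIII]{Feller}.
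\begin{itemize}
\item[(W1)] $M$ and $\zeta$ are independent, and $\zeta$ has the law of $-\inf_{t\leqslant\mathbf e}D(t)$.
\item[(W2)] $M$ has the law of a subordinator at an independent exponential time. That is, there are $d\geqslant0$ and a measure $\nu$ on $(0,\infty)$ with $\int\min(y,1)\,\nu(\mathrm dy)<\infty$ such that
\[
\frac{\beta}{\E e^{-\lambda M}}=\beta+d\lambda+\int_0^\infty(1-e^{-\lambda y})\,\nu(\mathrm dy),\qquad\lambda\geqslant0 .
\]
\end{itemize}
Define two measures on $[0,\infty)$ by
\[
U(\mathrm dy)=\beta^{-1}\PP(M\in\mathrm dy),\qquad
N(\mathrm dy)=d\,\delta_0(\mathrm dy)+\big(\beta+\nu(y,\infty)\big)\dd y .
\]
By (W2), the product of their Laplace transforms is $1/\lambda$. Therefore
\begin{equation}\label{eq:UN}
U*N=\text{Lebesgue measure on }[0,\infty).
\end{equation}
The function $I(\theta)=N[0,\theta]$ is concave and strictly increasing on $[0,\infty)$.

For a function $F$ put
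\[
\cU F(x)=\int F(x-y)\,U(\mathrm dy),\qquad \tilde F(x)=\E F(x+\zeta).
\]
If $F$ is measurable and $|F(x)|$ is bounded by a multiple of $1+|x|^n$, then (W1) gives
\begin{equation}\label{eq:resolvent}
\E\int_0^\infty e^{-\beta t}F(x-D(t))\dd t=\cU\tilde F(x).
\end{equation}
The function $\tilde g$ is finite and convex. By Jensen's inequality it tends to $\infty$ at $\pm\infty$.

Let $U_z$ be the restriction of $U$ to $[0,z]$, and let $Q_z(\mathrm dy)=\E[e^{-\beta T_z};D(T_z)\in\mathrm dy]$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:basic}
Let $z\geqslant0$.
\begin{itemize}
\item[(a)] $U=U_z+Q_z*U$. Consequently $\E e^{-\beta T_z}=1-\beta U[0,z]$ and, for $F$ as in \eqref{eq:resolvent},
\[
\E\int_0^{T_z}e^{-\beta t}F(x-D(t))\dd t=\int_{[0,z]}\tilde F(x-y)\,U(\mathrm dy).
\]
\item[(b)] Every interval of length $\ell$ has $U$-measure at most $U[0,\ell]$.
\item[(c)] For $\theta>0$,
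\[
\E\big[e^{-\beta T_z}\min(D(T_z),\theta)\big]+\theta\,(1-\E e^{-\beta T_z})\leqslant I(\theta)\,U[0,z].
\]
\item[(d)] If $f\geqslant0$ is nonincreasing and $\tau$ is a stopping time, then $\E[e^{-\beta\tau}\,\cU f(x-D(\tau))]\leqslant\cU f(x)$.
\end{itemize}
\end{lemma}

For every $\beta$, the variable $\zeta$ is stochastically smaller than $\zeta_0=-\inf_{t\geqslant0}D(t)$, and $\E\zeta_0^n<\infty$.\footnote{Let $m_j=\sup_{0\leqslant t\leqslant1}(D(j)-D(j+t))$. These variables are i.i.d.\ with a finite moment of order $n+1$, and $\zeta_0\leqslant\sup_{j\geqslant0}(\mu j/2-D(j))+\sup_{j\geqslant0}(m_j-\mu j/2)$. The first supremum has a finite $n$th moment by the theorem of \citet{KW} on the maximum of a random walk with negative drift. So does the second, because $\sum_j\E[((m_j-\mu j/2)^+)^n]<\infty$.}
Taking $F(x)=|x|^n$ in Lemma~\ref{lem:basic}(a) and letting $\beta\downarrow0$, we obtain
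\begin{equation}\label{eq:finite}
\E\int_0^{T_z}|D(t)|^n\dd t\leqslant\E(z+\zeta_0)^n\cdot\E T_z<\infty .
\end{equation}

\section{Main results}\label{sec:main}

The first theorem gives the worst case of $(s,S)$ policies for each concave ordering cost.

\begin{theorem}\label{thm:concave}
If $c\in\cC$ is concave, then
\begin{equation}\label{eq:rho}
\rho(c)=\sup_{q>0}\frac{2c(q)}{c(0+)+c(2q)} .
\end{equation}
In particular $\rho(c)\leqslant2$, no smaller constant works for all concave $c$, and $\rho(c)=1$ if and only if $c$ is affine on $(0,\infty)$.
\end{theorem}

\begin{example}
For $c(q)=K+kq^{p}$ with $K,k>0$ and $0<p<1$, formula \eqref{eq:rho} gives $\rho(c)=2^{1-p}$. If $c$ is concave and its marginal prices lie in $[(1-\delta)k,k]$, it gives $\rho(c)\leqslant2/(2-\delta)$. Thus under incremental discounts of up to $10\%$, the best $(s,S)$ policy is within $5.3\%$ of optimal, whatever the demand.
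\end{example}

The second theorem allows discontinuous costs.

\begin{theorem}\label{thm:general}
For every $c\in\cC$,
\[
\sup_{q>0}\frac{c(q+)}{c(q)}\leqslant\rho(c)\leqslant3 .
\]
\end{theorem}

For the discounted criterion we take ordering costs of the form used by \citet{XYZ}, with any bounded setup cost in place of their two-step function:
\begin{equation}\label{eq:setup}
c(q)=kq+K(q),\qquad k\geqslant0,\quad K\in\cC,\quad \Kmin:=K(0+),\quad\Kmax:=K(\infty)<\infty .
\end{equation}
We also impose the usual condition that a permanent backorder costs more than a purchase:
\begin{equation}\label{eq:worth}
g(x)+\beta kx\to\infty\quad\text{as }x\to-\infty .
\end{equation}

\begin{theorem}\label{thm:disc}
Under \eqref{eq:setup} and \eqref{eq:worth}, there are $s<S$ such that
\[
\DC_\beta(x,(s,S);c)\leqslant3\,V_\beta(x;c)+2(\Kmax-\Kmin)\qquad\text{for all }x\in\R .
\]
If $K$ is concave, the factor $3$ can be replaced by $\rho(K)\leqslant2$.
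\end{theorem}

All of the upper bounds follow from one comparison. For concave $c\in\cC$ define
\begin{equation}\label{eq:sharp}
c^\sharp(q)=2c(q/2)-c(0+).
\end{equation}
This is the cost of buying $q$ in two equal lots while paying the fixed charge $c(0+)$ once. It is again a concave member of $\cC$, and $c^\sharp=c$ when $c$ is affine.

\begin{theorem}\label{thm:compare}
Let $c\in\cC$ be concave.
\begin{itemize}
\item[(a)] Under \eqref{eq:setup} and \eqref{eq:worth}, there are $s<S$ such that
\[
\DC_\beta(x,(s,S);c)\leqslant V_\beta(x;c^\sharp)+2(\Kmax-\Kmin)\qquad\text{for all }x\in\R .
\]
\item[(b)] Without these conditions, $\AC_{sS}(c)\leqslant\liminf_{\beta\downarrow0}\beta V_\beta(x;c^\sharp)$ for every $x$. In particular,
\[
\AC_{sS}(c)\leqslant\AC^*(c^\sharp).
\]
\end{itemize}
\end{theorem}

The holding cost is the same on both sides. So in Theorems~\ref{thm:concave}--\ref{thm:disc}, the factors need only multiply the ordering costs of the competing policy. For affine $c$, Theorem~\ref{thm:compare} reduces to the classical optimality of $(s,S)$ policies.

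Finally, consider periodic review with a constant lead time and i.i.d.\ demands $W_1,W_2,\ldots$ of either sign, where $\E W_1>0$ and $\E|W_1|^{n+1}<\infty$. Define the worst-case ratio for this model in the same way.

\begin{corollary}\label{cor:periodic}
Theorems~\ref{thm:concave} and~\ref{thm:general} hold for the periodic-review model.
\end{corollary}

\section{Lower bound theorem}\label{sec:LBT}

The usual verification argument needs a function in the domain of the generator. The following version needs no smoothness. It asks only that the holding cost $\tilde g$ be lowered in a monotone way.

\begin{proposition}\label{prop:LBT}
Let $C\in\cC$ be bounded. Let $\hat g$ satisfy $0\leqslant\hat g\leqslant\tilde g$, suppose that $\tilde g-\hat g$ is nonincreasing, and put $h=\cU\hat g$. If
\begin{equation}\label{eq:modulus}
h(x)-h(x+q)\leqslant C(q)\qquad\text{for all }x\in\R\text{ and }q>0,
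\end{equation}
then $h(x)\leqslant V_\beta(x;C)$ for all $x$.
\end{proposition}

\begin{proof}
Write $h=\cU\tilde g-\cU(\tilde g-\hat g)$. Apply \eqref{eq:resolvent} and the strong Markov property to the first term, and Lemma~\ref{lem:basic}(d) to the second. For every stopping time $\tau$ this gives
\begin{equation}\label{eq:sub}
h(x)\leqslant\E\Big[\int_0^\tau e^{-\beta t}g(x-D(t))\dd t+e^{-\beta\tau}h(x-D(\tau))\Big].
\end{equation}
Take an admissible policy $\phi$ with finite cost, and let $X_j$ be the level just after its $j$th order. Use \eqref{eq:sub} conditionally between consecutive orders, and use \eqref{eq:modulus} at each order. Since $h\geqslant0$, all expectations are well defined, and induction on $j$ gives
\begin{equation}\label{eq:induct}
h(x)\leqslant\DC_\beta(x,\phi;C)+\E\big[e^{-\beta\tau_j}h(X_j)\big].
\end{equation}
Here terms with $\tau_j=\infty$ are zero.

It remains to show that the last term tends to zero. Let $x_0$ minimize $g$. Put $g_+(y)=g(\max(y,x_0))$ and $g_-(y)=g(\min(y,x_0))$, and let $G_\pm=\cU\tilde g_\pm$. The function $g_+$ is nondecreasing, $g_-$ is nonincreasing, and $g_+\leqslant g\leqslant g_++g_-$. For $y\geqslant0$ we have $h(y)\leqslant G_+(y)+G_-(0)$. For $y<0$, \eqref{eq:modulus} gives $h(y)\leqslant h(0)+\sup C$. Hence $h\leqslant G_++B$ for a constant $B$.

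Orders only raise the inventory, so $Z(t)\geqslant X_j-(D(t)-D(\tau_j))$ for $t\geqslant\tau_j$. Therefore
\[
\E\big[e^{-\beta\tau_j}h(X_j)\big]\leqslant\E\int_{\tau_j}^\infty e^{-\beta t}g(Z(t))\dd t+B\,\E e^{-\beta\tau_j}.
\]
The right side tends to zero by dominated convergence, and \eqref{eq:induct} proves the claim.
\end{proof}

\section{Proof of main results}\label{sec:proof}

The central case is a bounded concave ordering cost.

\begin{proposition}\label{prop:core}
Let $K\in\cC$ be bounded and concave, and let $\beta>0$. There are numbers $s<S$ and $\gamma$, and a function $h$, with the following properties for all $x\in\R$:
\begin{itemize}
\item[(i)] $\tilde g(s)$, $\tilde g(S)$ and $\beta\,\DC_\beta(S,(s,S);K)$ are all at most $\gamma$;
\item[(ii)] $\DC_\beta(x,(s,S);K)\leqslant h(x)+2(\Kmax-\Kmin)$;
\item[(iii)] $\gamma/\beta-2\Kmax\leqslant h(x)\leqslant V_\beta(x;K^\sharp)$.
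\end{itemize}
\end{proposition}

Adding a constant to $g$ does not affect this statement. It therefore also holds when $g$ is bounded below instead of nonnegative. We choose the policy in Section~\ref{sec:policy} and construct $h$ in Section~\ref{sec:dual}.

\subsection{The choice of the $(s,S)$ policy}\label{sec:policy}

\paragraph{Pieces of the ordering cost.}
Let $\bar r=K'(0+)\in[0,\infty]$. For $0<r<\bar r$ let $\theta(r)=\sup\{q>0:K'(q+)>r\}$. This function is positive, finite and nonincreasing, and
\begin{equation}\label{eq:slices}
K(q)=\Kmin+\int_0^{\bar r}\min(q,\theta(r))\dd r,\qquad
K^\sharp(q)=\Kmin+\int_0^{\bar r}\min(q,2\theta(r))\dd r .
\end{equation}
In particular $\int_0^{\bar r}\theta(r)\dd r=\Kmax-\Kmin$. For $r\in[0,\bar r]$ put
\[
\kappa(r)=\Kmin+\int_r^{\bar r}\theta(t)\dd t,\qquad J(r)=\int_0^rI(\theta(t))\dd t .
\]
Thus $\kappa(r)$ is the intercept of the tangent to $K$ with slope $r$. Since $I$ is concave, $J(r)$ is finite for finite $r$. The function $J$ is strictly increasing, and it is continuous as a map into $[0,\infty]$.

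\paragraph{Layers of the holding cost.}
Let $u_0=\min\tilde g$. For $u\geqslant u_0$ write $\{\tilde g\leqslant u\}=[a(u),b(u)]$, and put
\[
w_u=(u-\tilde g)^+,\qquad \Lambda(u)=\sup_x\cU w_u(x),\qquad g_u(x)=\tilde g(\max(x,a(u))).
\]
So $g_u$ is $\tilde g$ with its left branch cut off at height $u$. For $u_0\leqslant u'\leqslant u$ we have
\begin{equation}\label{eq:layers}
w_u=w_{u'}+\int_{u'}^u\one_{[a(t),b(t)]}\dd t,\qquad
g_u=g_{u'}+\int_{u'}^u\one_{(-\infty,a(t))}\dd t .
\end{equation}
Also $g_u=u-w_u+(g_u-u)^+$, and the last term is nonnegative and nondecreasing. Hence
\begin{equation}\label{eq:drop}
\cU g_u(x)-\cU g_u(y)\leqslant\Lambda(u)\ \text{ for }x<y,\qquad \cU g_u\geqslant u/\beta-\Lambda(u).
\end{equation}

The function $\Lambda$ is finite and convex, tends to $0$ as $u\downarrow u_0$, and is positive for $u>u_0$. It is therefore a continuous increasing bijection from $[u_0,\infty)$ onto $[0,\infty)$.

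For $u>u_0$, the supremum defining $\Lambda(u)$ is attained at a point of $(a(u),b(u)]$. Indeed, $\cU w_u$ is continuous, vanishes on $(-\infty,a(u)]$, and tends to $0$ at $+\infty$. If $z=x-b(u)>0$, Lemma~\ref{lem:basic}(a) gives $\cU w_u(x)\leqslant\Lambda(u)\,\E e^{-\beta T_z}<\Lambda(u)$.

\paragraph{The policy.}
Define
\begin{equation}\label{eq:gamma}
\gamma=\min_{0\leqslant r\leqslant\bar r}\big\{\Lambda^{-1}(\kappa(r))+J(r)\big\}.
\end{equation}
Let $r^*$ attain the minimum, and put $u^*=\Lambda^{-1}(\kappa(r^*))>u_0$. Let $s=a(u^*)$, and let $S\in(s,b(u^*)]$ maximize $\cU w_{u^*}$. This is the classical $(s,S)$ policy for the constant setup cost $\kappa(r^*)$. Since $u^*\leqslant\gamma$, we have $\tilde g(s)\leqslant\gamma$ and $\tilde g(S)\leqslant\gamma$. Taking $r=0$ in \eqref{eq:gamma} shows that
\begin{equation}\label{eq:Lgamma}
\Lambda(\gamma)\leqslant\Kmax .
\end{equation}

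\begin{lemma}\label{lem:upper}
Let $v(x)=\DC_\beta(x,(s,S);K)$. Then
\[
v(S)+\Kmax\leqslant\gamma/\beta\qquad\text{and}\qquad v\leqslant\cU g_\gamma+\Kmax-\Kmin .
\]
\end{lemma}

\begin{proof}
Let $\Delta=S-s$ and $T=T_\Delta$. We have $\beta U[0,\Delta]=1-\E e^{-\beta T}>0$. Summing over the i.i.d.\ order cycles and using Lemma~\ref{lem:basic}(a),
\begin{equation}\label{eq:cycle}
\beta U[0,\Delta]\,v(S)=\int_{[0,\Delta]}\tilde g(S-y)\,U(\mathrm dy)+\E\big[e^{-\beta T}K(D(T))\big].
\end{equation}
Since $\cU w_{u^*}(S)=\kappa(r^*)$, the integral equals $u^*U[0,\Delta]-\kappa(r^*)$. By \eqref{eq:slices},
\[
K(q)\leqslant\kappa(r^*)+\int_0^{r^*}\min(q,\theta(r))\dd r,\qquad
\Kmax=\kappa(r^*)+\int_0^{r^*}\theta(r)\dd r .
\]
Applying Lemma~\ref{lem:basic}(c) to each $\theta(r)$ now gives
\[
\E\big[e^{-\beta T}K(D(T))\big]+\Kmax\,\beta U[0,\Delta]\leqslant\kappa(r^*)+J(r^*)\,U[0,\Delta].
\]
Together with \eqref{eq:cycle}, this yields $\beta(v(S)+\Kmax)\leqslant u^*+J(r^*)=\gamma$.

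So at any ordering time, the cost of the order plus all later costs is at most $\gamma/\beta$ in expectation. Let $\bar g$ equal $\tilde g$ on $[s,\infty)$ and $\gamma$ on $(-\infty,s)$. Then $v(x)\leqslant\gamma/\beta=\cU\bar g(x)$ for $x<s$. For $x\geqslant s$, Lemma~\ref{lem:basic}(a) with $z=x-s$ gives $v(x)\leqslant\cU\bar g(x)$ as well.

Finally, $\bar g-g_\gamma=\int_{u^*}^\gamma\one_{[a(u),s)}\dd u$. By Lemma~\ref{lem:basic}(b), \eqref{eq:layers} and $S\leqslant b(u^*)$,
\[
\cU(\bar g-g_\gamma)\leqslant\int_{u^*}^\gamma U[0,S-a(u)]\dd u=\cU w_\gamma(S)-\cU w_{u^*}(S)\leqslant\Lambda(\gamma)-\kappa(r^*).
\]
By \eqref{eq:Lgamma}, this is at most $\Kmax-\Kmin$.
\end{proof}

\subsection{Construction of the lower bound}\label{sec:dual}

The function $\cU g_\gamma$ is close to the cost of our policy. It may be too steep to satisfy \eqref{eq:modulus}, because $U$ can be concentrated on small sets. We correct this one layer at a time. For $\theta>0$ and $\alpha\in\R$, we replace the step function $I(\theta)\one_{(-\infty,\alpha)}$ by
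\[
p_{\theta,\alpha}=\int_{[0,\theta]}\one_{(-\infty,\,\alpha-\theta+y)}\,N(\mathrm dy).
\]
This function has the same height $I(\theta)$, but its step is spread over $[\alpha-\theta,\alpha]$.

\begin{lemma}\label{lem:layer}
For all $x\in\R$ and $q>0$,
\[
\cU p_{\theta,\alpha}(x)-\cU p_{\theta,\alpha}(x+q)\leqslant q
\qquad\text{and}\qquad
0\leqslant I(\theta)\,\cU\one_{(-\infty,\alpha)}(x)-\cU p_{\theta,\alpha}(x)\leqslant\theta .
\]
\end{lemma}

\begin{proof}
Put $z=x-\alpha+\theta$, and let $N_\theta$ be the restriction of $N$ to $[0,\theta]$. Then
\[
\cU p_{\theta,\alpha}(x)=\int U(z-y,\infty)\,N_\theta(\mathrm dy)=(U*N_\theta)(z,\infty).
\]
By \eqref{eq:UN}, $U*N_\theta$ is dominated by Lebesgue measure, which proves the first inequality. The second difference equals $\int U(z-\theta,z-y]\,N_\theta(\mathrm dy)$, so it is nonnegative. By Lemma~\ref{lem:basic}(b) and \eqref{eq:UN}, it is at most
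\[
\int U[0,\theta-y]\,N_\theta(\mathrm dy)=(U*N)[0,\theta]=\theta .\qedhere
\]
\end{proof}

We now match the piece $\min(q,\theta(r))$ of the ordering cost with the layer at height $\gamma-J(r)$. We continue until either the pieces or the layers run out. Formally, let
\[
r_1=\max\{r\in[0,\bar r]:J(r)\leqslant\gamma-u_0\},\qquad u_1=\gamma-J(r_1),
\]
and let $\alpha(r)=a(\gamma-J(r))$ for $0\leqslant r\leqslant r_1$. If $r_1<\bar r$, then $u_1=u_0$. The substitution $u=\gamma-J(t)$ in \eqref{eq:layers} gives
\begin{equation}\label{eq:match}
g_{\gamma-J(r)}=g_{u_1}+\int_r^{r_1}I(\theta(t))\,\one_{(-\infty,\alpha(t))}\dd t,\qquad0\leqslant r\leqslant r_1 .
\end{equation}
Define
\begin{equation}\label{eq:ghat}
\hat g=g_{u_1}+\int_0^{r_1}p_{\theta(t),\alpha(t)}\dd t,\qquad h=\cU\hat g .
\end{equation}
For $0\leqslant r\leqslant r_1$, equations \eqref{eq:match} and \eqref{eq:ghat} and Lemma~\ref{lem:layer} give the decomposition
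\begin{equation}\label{eq:split}
h=\cU g_{\gamma-J(r)}+\int_0^r\cU p_{\theta(t),\alpha(t)}\dd t-R_r,\qquad\text{where}\quad0\leqslant R_r(x)\leqslant\int_r^{r_1}\theta(t)\dd t .
\end{equation}
The next two lemmas check the hypotheses of Proposition~\ref{prop:LBT}.

\begin{lemma}\label{lem:modulus}
$h(x)-h(x+q)\leqslant K^\sharp(q)$ for all $x\in\R$ and $q>0$.
\end{lemma}

\begin{proof}
Let $r_q<\infty$ be the length of the interval $\{r\in(0,\bar r):2\theta(r)>q\}$. By \eqref{eq:slices},
\begin{equation}\label{eq:Ksharp}
K^\sharp(q)=\kappa(r_q)+r_q\,q+\int_{r_q}^{\bar r}\theta(t)\dd t .
\end{equation}
Take $r=\min(r_q,r_1)$ in \eqref{eq:split}. By \eqref{eq:drop} and Lemma~\ref{lem:layer},
\begin{equation}\label{eq:three}
h(x)-h(x+q)\leqslant\Lambda(\gamma-J(r))+r\,q+\int_r^{r_1}\theta(t)\dd t .
\end{equation}
If $r=r_q$, the definition \eqref{eq:gamma} of $\gamma$ gives $\Lambda(\gamma-J(r))\leqslant\kappa(r)$. So \eqref{eq:three} is at most \eqref{eq:Ksharp}. Otherwise $r=r_1<r_q\leqslant\bar r$, and then $\gamma-J(r)=u_0$. In this case the right side of \eqref{eq:three} equals $r_1q$, which is again at most \eqref{eq:Ksharp}.
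\end{proof}

\begin{lemma}\label{lem:monotone}
The function $\tilde g-\hat g$ is nonnegative and nonincreasing.
\end{lemma}

\begin{proof}
On $[a(u_1),\infty)$ we have $\hat g=\tilde g$. So it suffices to prove
\begin{equation}\label{eq:goal}
\hat g(x)-\hat g(x')\leqslant\tilde g(x)-\tilde g(x')\qquad\text{for }x<x'\leqslant a(u_1).
\end{equation}

Let $Y_\theta$ have the law $N_\theta/I(\theta)$, and put $\chi_\theta=\theta-Y_\theta\geqslant0$. Then $p_{\theta,\alpha}(x)=I(\theta)\,\PP(x<\alpha-\chi_\theta)$. For $0<z\leqslant\theta$,
\[
\PP(\chi_\theta<z)=\frac{I(\theta)-I(\theta-z)}{I(\theta)},
\]
and this probability is $1$ for $z>\theta$. As $\theta$ grows, the numerator does not increase, because $I$ is concave, and the denominator increases. Thus $\chi_\theta$ is stochastically nondecreasing in $\theta$. Using quantile functions, we realize all the $\chi_\theta$ on one probability space so that $\chi_\theta$ is nondecreasing in $\theta$.

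For $u=\gamma-J(r)\in(u_1,\gamma)$ write $\chi(u)=\chi_{\theta(r)}$. Both $u$ and $\theta(r)$ are nonincreasing in $r$, so $\chi(u)$ is nondecreasing in $u$. The function $g_{u_1}$ is constant on $(-\infty,a(u_1)]$. Changing variables in \eqref{eq:ghat} therefore gives
\[
\hat g(x)-\hat g(x')=\E\,|A|,\qquad A=\{u\in(u_1,\gamma):x<a(u)-\chi(u)\leqslant x'\},
\]
where $|A|$ is the Lebesgue measure of the random set $A$.

Let $u<u'$ be two points of $A$, and put $\ell=a(u)-a(u')\geqslant0$. Then $a(u')>x$, and
\[
\ell\leqslant\big(a(u)-\chi(u)\big)-\big(a(u')-\chi(u')\big)<x'-x .
\]
Since $\tilde g$ is convex, and nonincreasing on $(-\infty,x']$,
\[
u'-u=\tilde g(a(u'))-\tilde g(a(u')+\ell)\leqslant\tilde g(x)-\tilde g(x+\ell)\leqslant\tilde g(x)-\tilde g(x').
\]
So $A$ has diameter at most $\tilde g(x)-\tilde g(x')$, which proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
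Part (i) was proved in Section~\ref{sec:policy}. Taking $r=0$ in \eqref{eq:split} gives
\[
h\geqslant\cU g_\gamma-(\Kmax-\Kmin).
\]
With Lemma~\ref{lem:upper} this proves (ii). With \eqref{eq:drop} and \eqref{eq:Lgamma} it proves the first inequality in (iii). Clearly $\hat g\geqslant0$. By Lemmas~\ref{lem:modulus} and~\ref{lem:monotone}, Proposition~\ref{prop:LBT} applies with $C=K^\sharp$, and it gives the second inequality in (iii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:compare}}

(a) Let $g^{(\beta)}(y)=g(y)+\beta ky$. By \eqref{eq:worth}, this function is convex, bounded below, and tends to $\infty$ at $\pm\infty$. By \eqref{eq:volume}, the cost of any policy for the data $(g,c)$ equals its cost for the data $(g^{(\beta)},K)$ plus $k(\mu/\beta-x)$. If one of the two costs is finite, then so is the other. The same holds for $(g,c^\sharp)$ and $(g^{(\beta)},K^\sharp)$, because $c^\sharp(q)=kq+K^\sharp(q)$. Now apply Proposition~\ref{prop:core}(ii) and (iii) to $(g^{(\beta)},K)$.

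(b) Fix $x$. We may assume that $L=\liminf_{\beta\downarrow0}\beta V_\beta(x;c^\sharp)$ is finite. In what follows, $\beta\downarrow0$ along a sequence that attains this limit.

\emph{Step 1: $c$ has the form \eqref{eq:setup}.} For small $\beta$ we have $g^{(\beta)}(y)\geqslant\eta|y|/2-B_0$. Let $s_\beta$, $S_\beta$ and $\gamma_\beta$ be given by Proposition~\ref{prop:core} for $(g^{(\beta)},K)$. Part (iii) gives
\begin{equation}\label{eq:limgamma}
\limsup\gamma_\beta\leqslant L-k\mu .
\end{equation}
By part (i) and Jensen's inequality, $g^{(\beta)}(y+\E\zeta)\leqslant\gamma_\beta$ for $y=s_\beta$ and $y=S_\beta$. Since $0\leqslant\E\zeta\leqslant\E\zeta_0$, there is a constant $B$ with $|s_\beta|,|S_\beta|\leqslant B$ for all small $\beta$ in the sequence. Hence $T:=T_{S_\beta-s_\beta}\leqslant T_{2B}$.

Consider the undiscounted and discounted costs of one cycle:
\begin{align*}
A_\beta&=\E\Big[\int_0^Tg(S_\beta-D(t))\dd t+K(D(T))\Big],\\
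A_\beta'&=\E\Big[\int_0^Te^{-\beta t}g^{(\beta)}(S_\beta-D(t))\dd t+e^{-\beta T}K(D(T))\Big].
\end{align*}
By (A1), there is a constant $B'$ such that $|A_\beta-A_\beta'|$ is at most
\[
\varepsilon_\beta:=B'\,\E\int_0^{T_{2B}}(1-e^{-\beta t}+\beta)(1+|D(t)|^n)\dd t+\Kmax\,\E\big[1-e^{-\beta T_{2B}}\big].
\]
By \eqref{eq:finite} and dominated convergence, $\varepsilon_\beta\to0$.

Part (i) also says that $A_\beta'\leqslant\gamma_\beta\,\E\int_0^Te^{-\beta t}\dd t$. Since $A_\beta\geqslant\Kmin$, it follows for small $\beta$ that $\gamma_\beta>0$ and
\[
(1-\varepsilon_\beta/\Kmin)\,A_\beta\leqslant A_\beta'\leqslant\gamma_\beta\,\E T .
\]
By \eqref{eq:renewal} and Wald's identity, the average cost of the $(s_\beta,S_\beta)$ policy is $A_\beta/\E T+k\mu$. Now \eqref{eq:limgamma} gives $\AC_{sS}(c)\leqslant L$.

\emph{Step 2: general concave $c$.} Let $c_j$ agree with $c$ on $(0,j]$ and continue linearly with slope $c'(j+)$. Then $c_j$ is concave and has the form \eqref{eq:setup}. Put $\delta_j=c'(j+)-c'(\infty)$, so that $\delta_j\to0$. We have
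\[
c\leqslant c_j\qquad\text{and}\qquad c_j^\sharp(q)\leqslant c^\sharp(q)+\delta_jq .
\]
For each $\beta$, take a policy whose cost under $c^\sharp$ is at most $V_\beta(x;c^\sharp)+1$. For these policies $\beta\,\E\int_0^\infty e^{-\beta t}|Z(t)|\dd t$ stays bounded, so \eqref{eq:volume} gives $\beta\,\E\sum_ie^{-\beta\tau_i}\xi_i\to\mu$. By Step 1,
\[
\AC_{sS}(c)\leqslant\AC_{sS}(c_j)\leqslant\liminf_{\beta\downarrow0}\beta V_\beta(x;c_j^\sharp)\leqslant L+\delta_j\mu .
\]
Letting $j\to\infty$ proves the first assertion of (b). The second follows from the Abelian inequality $\limsup_{\beta\downarrow0}\beta\,\DC_\beta(x,\phi;c^\sharp)\leqslant\AC(x,\phi;c^\sharp)$, which holds because all costs are nonnegative.\qed

\subsection{The upper bounds in Theorems~\ref{thm:concave}--\ref{thm:disc}}\label{sec:upper}

Suppose that $c\in\cC$ has a concave majorant $\bar c\in\cC$ with $\bar c^{\,\sharp}\leqslant\rho c$, where $\rho\geqslant1$. Applying Theorem~\ref{thm:compare}(b) to $\bar c$ gives, for every $x$,
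\begin{equation}\label{eq:principle}
\AC_{sS}(c)\leqslant\AC_{sS}(\bar c)\leqslant\rho\,\liminf_{\beta\downarrow0}\beta V_\beta(x;c).
\end{equation}
Hence $\rho(c)\leqslant\rho$. It remains to choose $\bar c$.

\emph{Concave costs.} Let $\rho$ be the supremum in \eqref{eq:rho}. It is at least $1$ by concavity and at most $2$ by monotonicity. Take
\[
\bar c(q)=\frac\rho2\big(c(0+)+c(2q)\big).
\]
This function is concave, and $\bar c\geqslant c$ by the definition of $\rho$. Moreover $\bar c(0+)=\rho\,c(0+)$, so $\bar c^{\,\sharp}=\rho c$.

\emph{General costs.} Let $\bar c$ be the least concave majorant of $c$. It is positive and concave on $(0,\infty)$, and hence nondecreasing. For $q,y>0$, monotonicity and subadditivity give
\[
c(y)\leqslant\lceil y/q\rceil\,c(q)\leqslant(1+y/q)\,c(q).
\]
The right side is affine in $y$, so it also bounds $\bar c(y)$. At $y=q/2$ we obtain $\bar c^{\,\sharp}(q)\leqslant2\bar c(q/2)\leqslant3c(q)$.

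\emph{Discounted costs.} Apply the same two constructions to $K$ instead of $c$. In both cases the majorant $\bar K$ is bounded and satisfies $\bar K(\infty)-\bar K(0+)\leqslant\Kmax-\Kmin$. Theorem~\ref{thm:compare}(a), applied to the cost $kq+\bar K(q)$, gives Theorem~\ref{thm:disc}.\qed

\section{Worst-case instances}\label{sec:worst}

The following proposition completes the proofs of Theorems~\ref{thm:concave} and~\ref{thm:general}.

\begin{proposition}\label{prop:worst}
For every $c\in\cC$ and $q>0$,
\[
\rho(c)\geqslant\frac{2c(q)}{c(0+)+c(2q)}\qquad\text{and}\qquad\rho(c)\geqslant\frac{c(q+)}{c(q)} .
\]
\end{proposition}

\begin{proof}
Let demands of size $y$ arrive as a Poisson process with rate one. Let $g(x)=p\cdot\operatorname{dist}(x,[0,\ell])$, where $0<\ell<y$ and $p=4c(y)/(y-\ell)$. We first show that
\begin{equation}\label{eq:lattice}
\AC_{sS}(c)\geqslant c(y).
\end{equation}
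In the long run, an $(s,S)$ policy spends equal time at the levels $S,S-y,\ldots,S-(m-1)y$ for some $m\geqslant1$. If $m=1$, it pays $c(y)$ at every demand. Suppose that $m\geqslant2$. The points at distance less than $(y-\ell)/2$ from $[0,\ell]$ form an open interval of length $y$, which contains at most one of the $m$ levels. The average holding cost is then at least $p(y-\ell)/4=c(y)$. This proves \eqref{eq:lattice}.

For the first bound, take $y=q$ and $\ell=q-\varepsilon$, and start at level $\ell$. After the first demand, order $\varepsilon$, which brings the level to $0$. After the second, order $2q-\varepsilon$, which brings it back to $\ell$. Repeat. No holding cost is incurred, so $\AC^*(c)\leqslant(c(\varepsilon)+c(2q))/2$. Now let $\varepsilon\downarrow0$.

For the second bound, take $\ell=q/2$ and $y=q+q/(2j)$, and start at level $\ell$. Order $q$ after each of the first $j$ demands, which leaves the level at $0$. After the next demand, order $\ell+y\leqslant2q$, which brings it back to $\ell$. Repeat. Then $\AC^*(c)\leqslant(j\,c(q)+c(2q))/(j+1)$, while $c(y)\geqslant c(q+)$. Now let $j\to\infty$.
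\end{proof}

This proves \eqref{eq:rho} and the lower bound in Theorem~\ref{thm:general}. For $c(q)=\varepsilon+\min(q,1)$, formula \eqref{eq:rho} gives $\rho(c)\geqslant(2+2\varepsilon)/(1+2\varepsilon)$, which tends to $2$ as $\varepsilon\downarrow0$. If $c$ is concave and $\rho(c)=1$, then $2c(q)=c(0+)+c(2q)$ for all $q$, and so $c$ is affine. The proof of Theorem~\ref{thm:concave} is complete.

\begin{example}
Let $c(q)=K_1$ for $q\leqslant Q$ and $c(q)=K_2$ for $q>Q$, where $K_1<K_2\leqslant2K_1$. This is the setup cost of \citet{XYZ}. Proposition~\ref{prop:worst} and the majorant $\bar c\equiv K_2$ give $\rho(c)=K_2/K_1$. For the cost per truck $c(q)=K\lceil q/Q\rceil$, the majorant $\bar c(q)=K(1+q/Q)$ gives $\rho(c)=2$ in the same way. So with jumps, $(s,S)$ policies can lose a fixed fraction of the cost in the long run, and not only from low initial levels.
\end{example}

\begin{remark}\label{rem:monotone}
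Without monotonicity there is no universal guarantee. For $p>1$, let $c(q)=1$ when $q$ is an integer and $c(q)=p$ otherwise. This cost is subadditive. Let demands of size $\sqrt2$ arrive at rate one, and let $g(x)=p\cdot\operatorname{dist}(x,[0,2])$. Ordering $2$ units whenever the level is negative has average cost at most $1$. An $(s,S)$ policy with $m$ levels has ordering cost $p/m$. If $m\geqslant5$, its holding cost is at least $2p/5$, because at most three of its levels lie in $(-1,3)$. So every $(s,S)$ policy costs at least $p/4$.
\end{remark}

\section{Concluding remarks}\label{sec:conclusion}

With jumps in demand and a nonlinear ordering cost, $(s,S)$ policies need not be optimal, but their loss is bounded by an absolute constant. For a concave cost, the largest possible loss is given by \eqref{eq:rho}. It already occurs for Poisson demands of a single size. Heavy tails, a Brownian component and returns do not make it larger. For bounded concave costs the proof also identifies a good policy. It is the classical $(s,S)$ policy for the intercept of one tangent to the cost, and the one-dimensional problem \eqref{eq:gamma} selects that tangent.

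Two questions remain open. First, we have shown only that $2\leqslant\sup_{c\in\cC}\rho(c)\leqslant3$. We know of no instance with a ratio above $2$, and we conjecture that $2$ is the true value. A proof would have to use the steps of $c$, which are lost when $c$ is replaced by a concave majorant. Second, Theorem~\ref{thm:disc} contains an additive term. That term does not depend on $\beta$, on the demand, or on the initial level, so it is negligible for small $\beta$. We do not know whether it can be removed.

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:basic}}

(a) The events $\{M>z\}$ and $\{T_z<\mathbf e\}$ agree almost surely. On them, $M=D(T_z)+M'$, where $M'$ is the supremum of $D(T_z+t)-D(T_z)$ over $t\leqslant\mathbf e-T_z$. By the strong Markov property and the lack of memory of $\mathbf e$, given $\{T_z<\mathbf e\}$ the variable $M'$ is independent of $D(T_z)$ and has the law of $M$. Hence the restriction of $U$ to $(z,\infty)$ is $Q_z*U$. Comparing total masses gives the formula for $\E e^{-\beta T_z}$. The last formula follows by subtracting from \eqref{eq:resolvent} the part after $T_z$, which is $\int\cU\tilde F(x-y)\,Q_z(\mathrm dy)$.

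(b) It suffices to treat $[z,z+\ell]$ with $z>0$. For $0<\varepsilon<z$, the measure $Q_{z-\varepsilon}$ has mass at most one and is carried by $[z-\varepsilon,\infty)$. By (a),
\[
U[z,z+\ell]\leqslant(Q_{z-\varepsilon}*U)[0,z+\ell]\leqslant U[0,\ell+\varepsilon].
\]
Let $\varepsilon\downarrow0$.

(c) Convolve the identity in (a) with $N$ and use \eqref{eq:UN}. This gives
\[
(U_z*N)(\mathrm dy)=(1-Q_z[0,y])\dd y .
\]
The mass of the right side on $[0,\theta]$ is the left side of the inequality in (c). The mass of $U_z*N$ on $[0,\theta]$ is at most $U[0,z]\,N[0,\theta]$.

(d) On $\{\tau<\mathbf e\}$ let $M_\tau=\sup_{\tau\leqslant t\leqslant\mathbf e}D(t)$, so that $M_\tau\leqslant M$. By the strong Markov property, and since $f$ is nonnegative and nonincreasing,
\[
\E\big[e^{-\beta\tau}\,\cU f(x-D(\tau))\big]=\beta^{-1}\E\big[f(x-M_\tau);\tau<\mathbf e\big]\leqslant\beta^{-1}\E f(x-M)=\cU f(x).\tag*{$\square$}
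\]

\subsection{Proof of Corollary~\ref{cor:periodic}}

Let $\ell$ be the lead time. After the usual passage to the inventory position, a period in which the position after ordering is $y$ costs $G(y)=\E g(y-W_1-\cdots-W_{\ell+1})$, plus the cost of the order. The function $G$ satisfies (A1). Consider the continuous-review model with holding cost $G$, in which the demands $W_1,W_2,\ldots$ arrive at the epochs of an independent Poisson process with rate one. By \eqref{eq:renewal}, an $(s,S)$ policy has the same average cost in the two models.

Any periodic policy can be run in the continuous model by ordering at time $0$ and at the Poisson epochs. Put $\lambda=1/(1+\beta)$. The expected ordering cost of period $t=0,1,\ldots$ then has weight $\lambda^t$ in \eqref{eq:DC}, and the expected holding cost has weight $\lambda^{t+1}$. By the Abelian inequality, $\limsup_{\beta\downarrow0}\beta V_\beta(x;c)$ is at most the average cost of the periodic policy. So \eqref{eq:principle} gives the upper bounds.

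For the lower bounds, use the instances of Proposition~\ref{prop:worst} with the constant demand $W_t=y$ in each period. In that case $G$ is a translate of $g$.\qed

\end{document}
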